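# Connecting Mirror Symmetry in 3d and 2d via the Central Charge Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $S^2\times S^1$ index of a three dimensional $\mathcal N=2$ gauge theory converges to the $S^2$ partition function of its two dimensional reduction, under an explicit condition on the R-charges. The compact connected gauge group, the faithful matter representation and the Chern-Simons levels are arbitrary. At generic FI parameters the error is $O(\hbar^{\min(1,\delta)-\epsilon})$, where $\hbar$ measures the radius of the circle and $\delta$ is the gap between the central charge of the GLSM and those of the other sectors of the compactified theory. For Abelian theories, $\delta>0$ is necessary and sufficient for mean square convergence. For the Dorey-Tong mirror pairs this condition becomes a rank inequality on the mirror charges, and both indices then converge to the Hori-Vafa integral. The conifold shows that the exponent $\delta$ can be attained and that the reduction can fail.

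## 1 Introduction

Three dimensional mirror symmetry [1] exchanges the Higgs and Coulomb branches of two gauge theories. Two dimensional mirror symmetry [2] replaces a gauged linear sigma model (GLSM) by a Landau-Ginzburg model. It was argued in [3] that the second descends from the first when the Abelian $\mathcal N=2$ pairs of [4] are placed on a small circle. Localization turns this into a statement about explicit functions: the index on $S^2\times S^1$ [5] should tend to the partition function on $S^2$ [6, 7]. The two integrands were compared by Benini and Cremonesi [6]. Chen, Chen and Ho [8] carried out the comparison for the general Abelian mirror pair and for a unitary gauge theory. Recently Chen, Fadda and Sacchi [9] obtained GLSM/Landau-Ginzburg identities from SQED by the same limit.

However, the limit of the integrand does not determine the limit of the index. Aharony, Razamat and Willett [10] explained that a compactified theory generally becomes a direct sum of two dimensional theories with different central charges, and that the limit need not commute with the sums and integrals. The physical picture behind our criterion is theirs. Ardehali, Boisvert and Fadda [11] analyzed the competing regions for vectorlike matter by multiscale decomposition and Poisson resummation, two ideas which we also use. Related limits have been proved for elliptic integrals [12], for one dimensional hyperbolic integrals [13] and for K-theoretic $J$-functions [14]. To our knowledge, no earlier theorem says when the index of a general gauge theory has the $S^2$ partition function as its limit, or how fast it is approached. One obstacle is that the $S^2$ integral often converges only through oscillation, as it does already for $\mathbb P^1$.

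In this paper we give such a theorem, show that its hypothesis is sharp for Abelian theories, and deduce the interpolation proposed in [3, 8] together with a criterion for its validity. The main step is to cut the flux sum and holonomy integral into wave packets. Away from the GLSM region, only packets near finitely many Bethe vacua contribute, and their size is controlled by central charges.

Section 2 fixes the notation and states the results. Section 3 proves the reduction. Section 4 treats sharpness, mirror pairs and non-Abelian examples. Properties of the chiral determinant are derived in the appendices.

## 2 Review on Partition Functions in 2+1 and 1+1 Dimensions

### 2.1 The 3d Index and the $S^2$ Partition Function

Let $G$ be a compact connected group of rank $s\ge1$, with maximal torus $T$, Weyl group $\mathcal W$ and roots $\alpha$. There are $N$ chiral multiplets with weights $Q_i\in\mathbb Z^s$. We assume that $G$ acts faithfully, so the $Q_i$ generate $\mathbb Z^s$. The R-charges $0<\Delta_i<2$ and the masses $m_i=l_i/2+i\mu_i$, with $l_i\in\mathbb Z$ and $\mu_i\in\mathbb R$, are held fixed. Put $q=e^{-\hbar}$ and

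$$\Sigma=\frac n2+i\sigma,\qquad u=\hbar\Sigma,\qquad x=e^{-u}\in T_{\mathbb C},\qquad \int d\Sigma=\sum_{n\in\mathbb Z^s}\int\frac{d^s\sigma}{(2\pi)^s}.$$

In three dimensions $\sigma$ is periodic, and we take $|\sigma_a|\le\pi/\hbar$. In two dimensions it runs over $\mathbb R^s$. For $w\in\frac12\mathbb Z+i\mathbb R$ the chiral determinants are

$$f_\Delta(w)=\frac{(q^{1-\Delta/2+\bar w};q)_\infty}{(q^{\Delta/2+w};q)_\infty},\qquad \gamma_\Delta(w)=\frac{\Gamma(\Delta/2+w)}{\Gamma(1-\Delta/2+\bar w)}.$$

The index [5] is

$$I=\frac{\hbar^s}{|\mathcal W|}\int d\Sigma\; e^{2i\,{\rm Im}(\tau\cdot\Sigma-\frac\hbar2\Sigma k\Sigma)}\,q^{\rho\cdot n/2}\prod_{\alpha>0}\Big|2\sinh\frac{\alpha\cdot u}2\Big|^2\prod_i f_{\Delta_i}(Q_i\cdot\Sigma+m_i).\tag{2.1}$$

The symmetric integer matrix $k$ gives the Chern-Simons levels in addition to the half-integer levels contained in $f_\Delta$. The vector $\rho\in\mathbb R^s$ mixes the R-symmetry with the topological symmetry. The parameter $\tau\in\frac\hbar2\mathbb Z^s+i\mathbb R^s$ contains the topological flux and fugacity, and absorbs all signs of the form $(-1)^{a\cdot n}$. We let $\tau$ vary in every Cartan direction. For non-Abelian $G$, the physical values are those making the integrand Weyl invariant.

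Throughout, we assume that monopoles have positive R-charge:

$$R(n)=\rho\cdot n+\sum_i(1-\Delta_i)\max(0,-Q_i\cdot n)-\sum_{\alpha>0}|\alpha\cdot n|>0\quad\text{for real }n\neq0.\tag{2.2}$$

This makes (2.1) absolutely convergent at fixed $\hbar$.

The $S^2$ partition function [6] is

$$Z(t)=\frac1{|\mathcal W|}\int d\Sigma\;F_{2d},\qquad F_{2d}=e^{2i\,{\rm Im}\,t\cdot\Sigma}\prod_{\alpha>0}|\alpha\cdot\Sigma|^2\prod_i\gamma_{\Delta_i}(Q_i\cdot\Sigma+m_i).\tag{2.3}$$

Since $F_{2d}$ grows at most polynomially, $Z$ is a tempered distribution in $t\in\mathbb C^s/2\pi i\mathbb Z^s$. To compare it with $I$, set

$$c_1=\sum_iQ_i,\qquad t=\tau+c_1\log\hbar,\qquad \hat c=\sum_i(1-\Delta_i)-\dim G,$$

$$\mathcal I(t)=\hbar^{\hat c-2i\sum\mu_i}\,I=\frac1{|\mathcal W|}\int d\Sigma\;F.\tag{2.4}$$

The last equality defines the normalized integrand $F$. We call $t$ *admissible* if it comes from an allowed $\tau$. The admissible values become dense as $\hbar\to0$.

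### 2.2 Three Dimensional Mirror Pairs

Take $G=U(1)^s$ and $0<\Delta_i<1$, and choose $0<\Delta_i'<1-\Delta_i$. Let $\hat Q_i\in\mathbb Z^{N-s}$ be the rows of a matrix whose columns form a basis of the integer relations among the $Q_i$. Write $\phi_{\Delta,\Delta'}(w)=q^{\Delta'{\rm Re}\,w}f_\Delta(w)$. The pair of [4] has the following indices.

**Theory A:**

$$I^{\rm A}=\hbar^s\int d\Sigma\;e^{2i\,{\rm Im}\,\tau\cdot\Sigma}\prod_i\phi_{\Delta_i,\Delta_i'}(Q_i\cdot\Sigma+m_i).$$

**Theory B:**

$$I^{\rm B}=\hbar^{N-s}e^{-2i\hbar\,{\rm Im}\,m\cdot\hat m}\int d\hat\Sigma\;e^{2i\,{\rm Im}\,\hat\tau\cdot\hat\Sigma}\prod_i\overline{\phi_{\Delta_i',\Delta_i}(\hat Q_i\cdot\hat\Sigma+\hat m_i)}.$$

The mirror map is $\tau=\hbar\sum Q_i\hat m_i$ and $\hat\tau=-\hbar\sum\hat Q_im_i$. The identity $I^{\rm A}=I^{\rm B}$ follows by known methods [15], and we derive it in Appendix B in these conventions.

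Up to a constant factor $1+O(\hbar)$, $I^{\rm A}$ is (2.1) with $k=0$ and $\rho=\sum\Delta_i'Q_i$. Condition (2.2) then holds automatically.

The Hori-Vafa mirror has fields $X_i=e^{-y_i}\in\mathbb C^*$ and superpotential $W=-\sum_i(X_i+m_iy_i)$. Its partition function [7] is

$$Z^{\rm LG}(t)=\lim_{R\to\infty}\pi^{s-N}\int d^{2N}y\;\delta^{2s}\Big(t-\sum_iQ_iy_i\Big)\,e^{2i\,{\rm Im}\,W}\prod_i|X_i|^{\Delta_i}\chi_0(|X_i|/R),\tag{2.5}$$

where $\chi_0$ is smooth, compactly supported and equal to one near zero.

### 2.3 Interpolation to Two Dimensions

Let us return to general $G$. A *stratum* $Y\subset T_{\mathbb C}$ is a connected component of an intersection of some of the subgroups $\{x^{Q_i}=1\}$, the empty intersection included. There are finitely many strata. Each is a translate of a subtorus by an element of finite order. We write $V\subset\mathbb C^s$ for the Lie algebra of that subtorus, and $V_{\mathbb Z}=V\cap\mathbb Z^s$.

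A weight or root is *light* on $Y$ if its character is identically one there, and *heavy* otherwise. Define

$$\delta(Y)=\sum_{i\ {\rm heavy}}(1-\Delta_i)-\#\{\alpha\ {\rm heavy}\}-\dim Y,$$

$$\delta=\min_{Y\neq\{1\}}\delta(Y),\qquad \delta'=\min_{Y\ne\{1\}}\big(\delta(Y)-\dim Y\big).\tag{2.6}$$

Both positive and negative roots are counted. The number $\delta(Y)$ is $\hat c$ minus the central charge of the gauge theory of the light fields transverse to $Y$. The stratum $\{1\}$ carries the GLSM itself, so we call $\delta$ the *central charge gap*.

Two kinds of FI parameters need to be excluded.

First, take a stratum through the identity with $V\ne0$ and $c_1|_V=0$. Consider those $z\in(\mathbb C^*)^s$ for which

$$z^v=\prod_{i\ {\rm heavy}}(Q_i\cdot w)^{Q_i\cdot v}\qquad\text{for all }v\in V_{\mathbb Z},$$

for some $w\in V$ on which no heavy weight vanishes. Let $\mathfrak D$ be the closure of the union of these sets. This is the familiar singular locus of the Abelian GLSM with charges $Q_i$ [16]. It is a proper subvariety, because the right hand side is invariant under rescaling $w$.

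Second, let $Y^\circ\subset Y$ be the set where $x^{Q_i}\ne1$ for all heavy $i$. Define $P_Y:Y^\circ\to{\rm Hom}(V_{\mathbb Z},\mathbb C^*)$ by

$$P_Y(x)^v=x^{kv}\prod_{i\ {\rm heavy}}(1-x^{Q_i})^{Q_i\cdot v}.\tag{2.7}$$

The *Bethe vacua* on $Y$ are the solutions of $P_Y(x)=e^{-\tau}$, with $\tau$ restricted to $V$. We call $t$ *regular* if:

- $e^{-t}\notin\mathfrak D$.
- There is $r\in(0,\pi)$ such that, for all small $\hbar$, each $P_Y$ with $\dim Y>0$ is an unramified covering, possibly empty, over the polydisc $\{e^{-\tau+\xi}:|\xi|<r\}$. Here $\tau=t-c_1\log\hbar$.

Regularity is an open condition, and it holds outside an algebraic hypersurface in $e^{-t}$. Indeed, $P_Y$ is a morphism between varieties of equal dimension. It is therefore a finite unramified covering, possibly empty, away from the zeros of some nonzero Laurent polynomial $D$. We have $D(\hbar^{c_1}z)=\hbar^a(D_0(z)+O(\hbar))$ with $D_0\not\equiv0$, so the second condition holds whenever $D_0(e^{-t})\neq0$ for every $Y$.

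**Theorem 1.** *Assume (2.2) and let $\epsilon>0$.*

*(a) Let $K$ be a compact set of regular values. Then $Z$ is smooth near $K$, and for small $\hbar$ and all admissible $t\in K$,*

$$|\mathcal I(t)-Z(t)|\le C\,\hbar^{\min(1,\delta)-\epsilon}.$$

*(b) If $\delta'>0$, then (2.3) converges absolutely, and for small $\hbar$ and all admissible $t$, regular or not,*

$$|\mathcal I(t)-Z(t)|\le C\,\hbar^{\min(1,\delta'/2)-\epsilon}.$$

For part (a) of the next theorem we extend $\mathcal I$ to all $t$ by using (2.1) with $|\sigma_a|\le\pi/\hbar$.

**Theorem 2.** *Assume (2.2) and let $G$ be Abelian.*

*(a) As $\hbar\to0$, $\mathcal I$ converges in $L^2(\mathbb C^s/2\pi i\mathbb Z^s)$ if and only if $\delta>0$. The limit is then $Z$.*

*(b) Suppose that $c_1=0$, and that $e^{-t_0}\notin\mathfrak D$ lies in the image of $P_{T_{\mathbb C}}$. For every neighbourhood $U$ of $t_0$ there is $c>0$ such that, for all small $\hbar$, some admissible $t\in U$ has $|\mathcal I(t)-Z(t)|\ge c\,\hbar^{\delta(T_{\mathbb C})}$.*

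**Theorem 3.** *For the mirror pair of section 2.2, $\delta>0$ is equivalent to*

$$\sum_{i\in S}\Delta_i<{\rm rank}\{\hat Q_i:i\in S\}\qquad\text{for every nonempty }S\subset\{1,\dots,N\}.\tag{2.8}$$

*When this holds, uniformly for admissible $t$ in compact sets of regular values,*

$$\hbar^{\hat c-2i\sum\mu_i}I^{\rm A}=\hbar^{\hat c-2i\sum\mu_i}I^{\rm B}=Z(t)+O(\hbar^{\min(1,\delta)-\epsilon}),\qquad Z(t)=Z^{\rm LG}(t).$$

## 3 Reduction to Two Dimensions

The symbols $\lesssim$ and $\asymp$ denote bounds whose constants are independent of $\Sigma$, of small $\hbar$, and of $t$ in the set under consideration.

### 3.1 Size of the Integrand

Let $|w|_\hbar$ be the distance from $w$ to $\frac{2\pi i}\hbar\mathbb Z$, and set

$$\ell(w)=1+\min(|w|_\hbar,\hbar^{-1})\asymp1+\hbar^{-1}\min(1,|1-q^w|).$$

The following properties are proved in Appendix A.

**Lemma 1.**

*(i) $|f_\Delta(w)|\asymp\big(\hbar\,\ell(w)\max(1,|q^w|)\big)^{\Delta-1}$.*

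*(ii) For $|w|\le1/\hbar$, $f_\Delta(w)=\hbar^{\Delta-1+2i\,{\rm Im}\,w}\gamma_\Delta(w)\exp O(\hbar(1+|w|^2))$.*

*(iii) Let $w_0\in\mathbb C$ with $\ell=\ell(w_0)$ large. There is a smooth function $\varphi$ on the disc $|w-w_0|\le\ell/8$ such that $f_\Delta=e^\varphi$ wherever $2\,{\rm Re}\,w\in\mathbb Z$. Its derivatives of order $j\ge2$ are $O(\ell^{1-j})$, and*

$$d\varphi(w_0)=2i\,{\rm Im}(\lambda\,dw)+O(|dw|/\ell),\qquad e^\lambda=1-q^{w_0}.$$

Write $\ell_i=\ell(Q_i\cdot\Sigma)$, $\ell_\alpha=\ell(\alpha\cdot\Sigma)$ and $\ell_{\max}=\max_i\ell_i$. Since the weights generate $\mathbb Z^s$, we have $\ell_{\max}\asymp1+\min(|\Sigma|,\hbar^{-1})$ and $\ell_\alpha\lesssim\ell_{\max}$. The masses change each $\ell_i$ only by a bounded factor. Lemma 1 and (2.2) give, for some $\nu>0$,

$$|F|\lesssim e^{-\nu|{\rm Re}\,u|}\prod_i\ell_i^{\Delta_i-1}\prod_\alpha\ell_\alpha,\tag{3.1}$$

$$F=F_{2d}\exp O(\hbar(1+|\Sigma|^2))\qquad\text{for }|\Sigma|\le\hbar^{-1/2}.\tag{3.2}$$

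We will use twice the following fact of linear algebra.

$(*)$ Let $H\ge1$ with $H\hbar$ sufficiently small, and suppose $\ell_i(\Sigma)\le H$ for $i$ in some set. Then $\Sigma$ lies within $O(H)$ of a point $\Sigma_1$ such that $e^{-\hbar\Sigma_1}$ belongs to a component $Y$ of the corresponding intersection. Every weight or root which is light on $Y$ then has $\ell=O(H)$ at $\Sigma$.

Finally put $\mathsf v=\min_b\prod_{i\in b}\ell_i$, where $b$ runs over the sets of weights forming a basis of $\mathbb Q^s$.

**Lemma 2.** *With $\delta_1=\delta$ and $\delta_2=\delta'$,*

$$|F|\lesssim e^{-\nu|{\rm Re}\,u|}\,\mathsf v^{-p}\,\ell_{\max}^{-\delta_p},\qquad p=1,2.$$

*Proof.* The minimum defining $\mathsf v$ is attained by choosing the weights greedily in order of increasing $\ell_i$. Hence the logarithm of $\mathsf v^p\prod\ell_i^{\Delta_i-1}\prod\ell_\alpha$ equals $\int_1^\infty E(H)\,dH/H$, where

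$$E(H)=-\sum_{\ell_i>H}(1-\Delta_i)+\#\{\alpha:\ell_\alpha>H\}+p\big(s-{\rm rank}\{Q_i:\ell_i\le H\}\big).$$

The range $H\ge\ell_{\max}$ contributes $O(1)$. Fix a large constant $C$. The values of $H$ for which $(H,CH]$ contains some $\ell_i$ or $\ell_\alpha$ also contribute $O(1)$.

For any other $H<\ell_{\max}$ we have $CH<\ell_{\max}\le2/\hbar$, so $(*)$ applies. It gives a stratum $Y$ whose light weights are exactly those with $\ell_i\le H$, and whose light roots satisfy $\ell_\alpha\le H$. Some weight is heavy, so $Y\ne\{1\}$. Therefore

$$E(H)\le-\delta(Y)+(p-1)\dim Y\le-\delta_p.$$

Integrating and using (3.1) proves the lemma. $\square$

Restrict ${\rm Re}\,u$ to a unit cube and each $\ell_i$ to a dyadic interval. The resulting set has $d\Sigma$-measure $\lesssim\mathsf v^2$, as one sees by using the minimizing basis as coordinates. There are $O((\log2L)^N)$ choices of intervals with $L\le\ell_{\max}<2L$. Summing over these and over the cubes gives

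$$\int_{L\le\ell_{\max}<2L}|F|\lesssim(\log2L)^NL^{-\delta'},\qquad\int_{L\le\ell_{\max}<2L}|F|^2\lesssim(\log2L)^NL^{-2\delta}.\tag{3.3}$$

*Proof of Theorem 1(b).* By (3.3), the integral of $|F|$ over $|\Sigma|>L$ is $O(L^{-\delta'+\epsilon})$ for $L\le1/\hbar$. Fatou's lemma gives the same bound for $F_{2d}$. The two tails beyond $L=\hbar^{-1/2}$ are thus $O(\hbar^{\delta'/2-\epsilon})$. On the remaining region (3.2) gives $|F-F_{2d}|\lesssim\hbar\,\ell_{\max}^2|F|$. Summing (3.3) over dyadic $L$ finishes the proof. $\square$

### 3.2 GLSM and Landau-Ginzburg Integrals

For part (a) we first need to know that $Z$ is smooth away from $\mathfrak D$.

**Lemma 3.** *Consider a sequence $X\in\mathbb C^N$ with $|X|\to\infty$ and $X/|X|\to(Q_i\cdot w)_i$. Let $V$ be the common kernel of those $Q_i$ which vanish on $w$. If*

$$\prod_{Q_i\cdot v\ne0}X_i^{Q_i\cdot v}\to e^{-t_0\cdot v}\qquad\text{for all }v\in V_{\mathbb Z},$$

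*then $e^{-t_0}\in\mathfrak D$.*

*Proof.* The product equals $|X|^{c_1\cdot v}\prod(Q_i\cdot w)^{Q_i\cdot v}(1+o(1))$. Its limit is finite and nonzero, so $c_1\cdot v=0$. The limit is then the expression defining $\mathfrak D$. $\square$

**Lemma 4.** *For $e^{-t}\notin\mathfrak D$, the limit (2.5) exists locally uniformly, together with all derivatives in $t$. On this set $Z=Z^{\rm LG}$ for Abelian $G$, and in general*

$$Z=\frac1{|\mathcal W|}\prod_{\alpha>0}\big(-\alpha\cdot\partial_t\;\alpha\cdot\partial_{\bar t}\big)Z^{\rm LG}.\tag{3.4}$$

*Proof.* Up to constants and an additive $O(1)$, the norm of the gradient of $W$ along the fibre $\sum Q_iy_i=t$ is the distance from $X$ to the subspace $\{(Q_i\cdot w)_i\}$. By Lemma 3 this distance is $\gtrsim|X|$ for large $|X|$, locally uniformly in $t$.

Changing the cutoff from $R$ to $R'\in[R,2R]$ changes the integrand only where $|X|\asymp R$. There all derivatives of $W$ are $O(R)$, so each integration by parts gains a factor $1/R$. Since $\Delta_i>0$, the amplitude and its derivatives are integrable on the fibre, with integral $O(R^{\sum\Delta_i})$. Each $t$-derivative costs at most a factor $R$. This proves convergence with all derivatives.

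To identify the limit, we use the formula underlying [7]:

$$\gamma_\Delta(w)=\lim_{R\to\infty}\frac1\pi\int d^2y\;\chi_0(|X|/R)\,|X|^\Delta e^{-2i\,{\rm Im}(X+wy)},\qquad X=e^{-y}.$$

After the angular integration this is the Mellin transform of a Bessel function, continued analytically in $\Delta$. Integration by parts in ${\rm Im}\,X$ shows that the truncated integrals are polynomially bounded in $w$, uniformly in $R$.

By Fubini's theorem, the truncated version of (2.5) is the Fourier transform of the product of these truncated integrals at $w=Q_i\cdot\Sigma+m_i$. It therefore converges to the Abelian $Z$ as a tempered distribution. The differential operator in (3.4) supplies the factor $\prod_{\alpha>0}|\alpha\cdot\Sigma|^2$. $\square$

### 3.3 Bethe Vacua

The natural metric for the oscillations of $F$ is

$$g_\Sigma(h)=\sum_i\frac{|Q_i\cdot h|^2}{\ell_i(\Sigma)},\qquad \hbar|h|^2\lesssim g_\Sigma(h)\lesssim|h|^2.$$

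For $x_1=e^{-\hbar\Sigma_1}\in Y$ and $\xi\in V^*$, let $|\xi|_*$ be the supremum of $|\xi\cdot h|$ over $h\in V$ with $g_{\Sigma_1}(h)\le1$. The next lemma says that an approximate vacuum is close to an exact one in this metric, however different the scales $\ell_i$ may be.

**Lemma 5.** *Let $t\in K$, let $\dim Y>0$, and let $H$ be large. Suppose that $x_1\in Y^\circ$ has $\ell_i\gtrsim H^3$ for every heavy $i$, and that $P_Y(x_1)=e^{-\tau+\xi}$ with $|\xi|_*\le H$. Then $|\xi|\lesssim H^{-1/2}$, and there is a Bethe vacuum $x_*=e^{-\hbar\Sigma_*}$ on $Y$ with*

$$|Q_i\cdot(\Sigma_1-\Sigma_*)|\lesssim H\sqrt{\ell_i(\Sigma_*)},\qquad\ell_i(\Sigma_1)\asymp\ell_i(\Sigma_*)\qquad\text{for all }i.$$

*The number of Bethe vacua is bounded independently of $\hbar$ and $t$.*

*Proof.* On $V$ we have $g_{\Sigma_1}(h)\lesssim H^{-3}|h|^2$, which gives $|\xi|\lesssim H^{-1/2}$. By regularity, $x_1$ lies on a holomorphic inverse branch $x(\xi)$ of $P_Y$ over a polydisc of radius $r$. By compactness, $r$ can be chosen uniformly on $K$. Put $x_*=x(0)$. Bézout's theorem bounds the number of branches.

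Let $\psi$ be a coordinate $x_a$ or a function $1-x^{Q_i}$ with $i$ heavy, composed with this branch. It is holomorphic and has no zeros. We claim that

$$|\partial_\xi\log\psi|\lesssim1\qquad\text{for }|\xi|\le r/2.\tag{3.5}$$

This is the classical bound for multivalent functions without zeros, and we include the argument. Fix all but one component of $\xi$. Unless $\psi$ is then constant, each solution of $\psi={\rm const}$ gives an isolated solution of a polynomial system of bounded degree. By Bézout's theorem, $\psi$ takes each value at most $p$ times, for a fixed $p$. By Bloch's theorem, the image under $\log\psi$ of a disc of radius $r/2$ contains a disc of radius $\gtrsim r|\partial\log\psi|$, with the derivative taken at the centre. That disc cannot contain $p+1$ points congruent modulo $2\pi i$. This proves (3.5).

Differentiating (2.7) gives $d\xi=\mathsf H\,du$, where

$$\mathsf H=\Big(-k+\sum_{i\ {\rm heavy}}\frac{Q_i\otimes Q_i}{e^{Q_i\cdot u}-1}\Big)\Big|_V.$$

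For heavy $i$ and $j$, (3.5) yields

$$|Q_i\mathsf H^{-1}Q_j|\lesssim\min(1,|1-x^{Q_i}|)\lesssim\hbar\,\ell_i.$$

Since $\mathsf H$ is symmetric, the same quantity is also $\lesssim\hbar\,\ell_j$. Hence it is $\lesssim\hbar\sqrt{\ell_i\ell_j}$.

Now follow the branch along the segment from $\xi$ to $0$. By (3.5), each $\ell_i$ changes by a bounded factor. The hypothesis $|\xi|_*\le H$ allows us to write $\xi=\sum_{j\ {\rm heavy}}a_jQ_j/\sqrt{\ell_j(\Sigma_1)}$ with $\sum|a_j|^2\le H^2$. Thus $|Q_i\mathsf H^{-1}\xi|\lesssim\hbar H\sqrt{\ell_i}$ along the segment. Integrating gives the assertion for heavy $i$. For light $i$ there is nothing to prove. $\square$

### 3.4 Wave Packets and the Proof of Theorem 1(a)

Fix a small $\eta>0$, and put $H_j=\hbar^{-3^j\eta}$ and $L=H_{N+2}$. Let $\chi$ be a smooth compactly supported function on $\mathbb C^s$, equal to one near the origin. We split the integral of $F$ using $\chi(\Sigma/L)$ and $1-\chi(\Sigma/L)$. Below, the exponent $C$ depends only on the theory, and $M$ is arbitrarily large.

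**The GLSM region.** By (3.2), replacing $F$ by $F_{2d}$ in $\int\chi(\Sigma/L)F$ costs $O(\hbar L^C)$. The resulting integral, divided by $|\mathcal W|$, is the convolution of $Z$ with a periodized Schwartz kernel of width $1/L$.

By Lemma 4 we can write $Z$ as a smooth compactly supported function plus a tempered distribution vanishing near $K$. The convolution changes the first term by $O(L^{-M})$, because its Fourier transform decreases rapidly. The second term contributes $O(L^{-M})$ on $K$, by the decay of the kernel. Hence

$$\frac1{|\mathcal W|}\int d\Sigma\;\chi(\Sigma/L)F=Z(t)+O(\hbar L^C)+O(L^{-M}).\tag{3.6}$$

**Packets.** The function $\ell$ is Lipschitz and at least one, so each $\ell_i$ changes by a bounded factor on a $g$-ball of bounded radius. Thus $g$ is slowly varying, uniformly in $\hbar$.

Such a metric admits a nonnegative partition of unity with the following properties [17]. The functions are supported in unit balls, the centres are separated by a fixed $g$-distance, and all derivatives, measured in $g$, are bounded. The constants depend only on the dimension and the slow variation. The construction is local and applies on $\mathbb C^s/\frac{2\pi i}\hbar\mathbb Z^s$.

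We call the product of one of these functions with $(1-\chi(\Sigma/L))F$ a *packet*. The factor $1-\chi(\Sigma/L)$ also has bounded $g$-derivatives.

Let $\Sigma_0$ be the centre of a nonzero packet, so that $\ell_{\max}(\Sigma_0)\gtrsim L$. One of the $N+1$ intervals $(H_j,H_{j+1}]$, $0\le j\le N$, contains no $\ell_i(\Sigma_0)$. Put $H=H_j$. By $(*)$ there is a stratum $Y\ne\{1\}$ whose light weights have $\ell_i(\Sigma_0)\le H$ and whose heavy weights have $\ell_i(\Sigma_0)>H^3$. There is also a point $x_1=e^{-\hbar\Sigma_1}\in Y^\circ$ with $|\Sigma_1-\Sigma_0|\lesssim H$.

Call the packet *resonant* if $\dim Y=0$, or if $P_Y(x_1)=e^{-\tau+\xi}$ for some $\xi$ with $|\xi|_*\le H$.

**Non-resonant packets.** We first sum and integrate along $\Sigma'+h$, where $\Sigma'$ is a point in the support of the packet and $h\in\frac12V_{\mathbb Z}+i(V\cap\mathbb R^s)$. The light chiral determinants do not depend on $h$.

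To each heavy determinant we apply Lemma 1(iii) with $w_0=Q_i\cdot\Sigma_1$. After subtracting its linear phase, the first derivative of its logarithm along a $g$-unit vector is

$$O\Big(\frac{H+\sqrt{\ell_i}}{\ell_i}\sqrt{\ell_i}\Big)=O(1).$$

The higher derivatives are $O(\ell_i^{1-j/2})=O(1)$. The Chern-Simons phase, with its linearization at $\Sigma_1$ subtracted, has bounded derivatives as well, because $|h|\lesssim\hbar^{-1/2}$. So does the exponent of $q^{\rho\cdot n/2}$. The vector multiplet factor is a finite sum of exponentials with frequencies $O(\hbar)$.

Consequently the packet has the form

$$e^{2i\,{\rm Im}\,\xi\cdot h}\,a(h),\qquad e^\xi=e^\tau P_Y(x_1).$$

Here $a$ extends smoothly to $V$ and is supported in a $g$-ball of bounded radius. By Lemma 1(i) and (2.2), its $g$-derivatives of each order are $O(\hbar^{-C}e^{-\nu|{\rm Re}\,u_0|})$, where $u_0=\hbar\Sigma_0$ and $C$ is independent of the order. Poisson summation over the flux bounds the result by

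$$\hbar^{-C}e^{-\nu|{\rm Re}\,u_0|}\sum_{\omega\in2\pi iV_{\mathbb Z}^*}(1+|\xi+\omega|_*)^{-M}.$$

For a non-resonant packet every $|\xi+\omega|_*$ exceeds $H\ge\hbar^{-\eta}$. Since $|\cdot|_*\gtrsim|\cdot|$, the sum is $O(\hbar^{\eta(M-s-1)})$.

The remaining transverse sum and integral cost a fixed power of $1/\hbar$. The centres are separated, so $\sum e^{-\nu|{\rm Re}\,u_0|}\lesssim\hbar^{-2s}$. All non-resonant packets together therefore contribute less than any power of $\hbar$.

**Resonant packets.** For small $\hbar$, these stay a fixed distance from $x=1$. Otherwise there is a sequence with $\hbar\to0$, $t\to t_0\in K$ and $x_1\to1$, on a fixed stratum $Y$. This stratum contains the identity and has positive dimension. We may take $\Sigma_1\in V$, and $|\Sigma_1|\to\infty$.

For heavy $i$ we then have $1-x_1^{Q_i}=\hbar\,Q_i\cdot\Sigma_1(1+o(1))$, while $\xi\to0$. Using $e^{-\tau}=\hbar^{c_1}e^{-t}$, resonance gives

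$$\prod_{i\ {\rm heavy}}(Q_i\cdot\Sigma_1)^{Q_i\cdot v}\to e^{-t_0\cdot v}\qquad(v\in V_{\mathbb Z}).$$

Pass to a subsequence along which $\Sigma_1/|\Sigma_1|$ converges. Lemma 3 with $X_i=Q_i\cdot\Sigma_1$ gives $e^{-t_0}\in\mathfrak D$, a contradiction. Thus $\ell_{\max}\asymp1/\hbar$ on every resonant packet.

By Lemma 5, each resonant packet is supported in a set of the form

$$\{\Sigma:\ |Q_i\cdot(\Sigma-\Sigma_*)|\lesssim L\sqrt{\ell_i(\Sigma_*)}\ \text{ for all }i\}.$$

Here $x_*$ is a Bethe vacuum or a zero dimensional stratum, so there are boundedly many such sets. Each has measure $\lesssim L^{2s}\mathsf v(\Sigma_*)$. On it we have $\ell_i\gtrsim L^{-2}\ell_i(\Sigma_*)$, and hence $\mathsf v\gtrsim L^{-2s}\mathsf v(\Sigma_*)$. By Lemma 2 with $p=1$, all resonant packets together contribute

$$O(L^{4s}\hbar^\delta).\tag{3.7}$$

Combining (3.6) and (3.7), and choosing $\eta$ small and then $M$ large, proves Theorem 1(a). $\square$

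## 4 Precision Checks of the Interpolation

### 4.1 Necessity of the Gap

Write $F=e^{2i\,{\rm Im}\,t\cdot\Sigma}F_0$, so that $\mathcal I$ is the Fourier transform of $F_0$.

*Proof of Theorem 2(a).* By Plancherel's theorem, we must decide whether $F_0$, extended by zero, converges in $L^2$. It converges locally uniformly by (3.2). If $\delta>0$, its tails are uniformly small by (3.3), and convergence follows.

Suppose instead that $\delta(Y)\le0$ for some $Y\ne\{1\}$. Take a fixed relatively compact open piece of $Y^\circ$, and allow $\sigma$ to move by $O(1)$ in the transverse directions. The resulting set of $\Sigma$ has measure $\asymp\hbar^{-2\dim Y}$ and lies at distance $\gtrsim1/\hbar$ from the origin. On it Lemma 1(i) gives $|F_0|\asymp\hbar^{\sum_{\rm heavy}(1-\Delta_i)}$. The integral of $|F_0|^2$ over this set is thus $\gtrsim\hbar^{2\delta(Y)}\ge1$. A fixed amount of the norm escapes to infinity, so $F_0$ cannot converge. $\square$

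*Proof of Theorem 2(b).* Now $t=\tau$. We use the Fourier transform between the periodic variable $\Sigma$ and the group of admissible $t$, with the lattice sum in ${\rm Re}\,t$ normalized as a Riemann sum.

Choose a smooth $\psi$, compactly supported in $U$ and away from $\mathfrak D$, with $\psi(t_0)=1$. Then $\psi\mathcal I$ is the transform of $F_0*\hat\psi$, where $\hat\psi$ is a periodized Schwartz function.

Write $P=P_{T_{\mathbb C}}$, and choose $x_0$ with $P(x_0)=e^{-t_0}$. For $x$ in a small fixed neighbourhood of $x_0$ and $|h|\le\hbar^{-1/4}$, Lemma 1(iii) gives

$$F_0(\Sigma-h)=F_0(\Sigma)\,e^{-2i\,{\rm Im}(h\cdot\log P(x))}(1+o(1)).$$

Larger $h$ contribute less than any power of $\hbar$ to the convolution. Hence

$$(F_0*\hat\psi)(\Sigma)=F_0(\Sigma)\big(\psi(-\log P(x))+o(1)\big).$$

This has modulus $\gtrsim\hbar^{\delta(T_{\mathbb C})+s}$ on a set of measure $\asymp\hbar^{-2s}$. On the same set the inverse transform of $\psi Z$ is smaller than any power of $\hbar$, since $\psi Z$ is smooth. Plancherel's theorem gives $\|\psi(\mathcal I-Z)\|_2\gtrsim\hbar^{\delta(T_{\mathbb C})}$. The support of $\psi$ has bounded measure, and the claim follows. $\square$

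### 4.2 Abelian Mirror Pairs

*Proof of Theorem 3.* For a set $S$, let $V_S$ be the common kernel of the $Q_i$ with $i\notin S$. The linear relations among the $\hat Q_i$ are exactly the vectors $(Q_i\cdot v)_i$. Those supported in $S$ correspond to $v\in V_S$. Therefore

$$d(S):={\rm rank}\{\hat Q_i:i\in S\}-\sum_{i\in S}\Delta_i=\sum_{i\in S}(1-\Delta_i)-\dim V_S.$$

If $S$ is the set of heavy weights of a stratum $Y\ne\{1\}$, then $S$ is nonempty and $d(S)=\delta(Y)$. So (2.8) implies $\delta>0$.

Conversely, for any nonempty $S$, the stratum $Y=\exp V_S$ has a set of heavy weights $S'\subset S$, and

$$d(S)=\delta(Y)+\sum_{i\in S\setminus S'}(1-\Delta_i).$$

If $\delta>0$ this is positive, including the case $Y=\{1\}$, where $\delta(Y)=0$ and $S'$ is empty. The remaining assertions follow from Theorem 1(a), Lemma 4 and Appendix B. $\square$

**Toric varieties.** For a toric variety the $\hat Q_i$ generate the rays of the fan, so they are nonzero. Hence $\delta\ge1-\sum_i\Delta_i$. The interpolation thus holds at regular $t$ for every toric GLSM of this kind with $\sum_i\Delta_i<1$. No Fano or Calabi-Yau condition is needed. For $\mathbb P^1$ we have $\delta=1-\Delta_1-\Delta_2$ and $\delta'<0$, so the oscillatory argument is already needed there.

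**The conifold.** Take charges $(1,1,-1,-1)$, $k=0$, and equal trial R-charges $0<\Delta<1$. Then

$$c_1=0,\qquad P(x)=x^2,\qquad\mathfrak D=\{1\},\qquad\delta=\delta(T_{\mathbb C})=3-4\Delta.$$

Every $t$ with $e^{-t}\ne1$ is regular. Theorems 1 and 2 give three regimes.

- For $\Delta<1/2$ the error is $O(\hbar^{1-\epsilon})$.
- For $1/2\le\Delta<3/4$ the error is $O(\hbar^{3-4\Delta-\epsilon})$, and the exponent $3-4\Delta$ cannot be increased.
- For $3/4\le\Delta<1$ the normalized index does not converge uniformly to $Z$ on any open set.

In the last regime both three dimensional indices converge absolutely and agree, $Z$ is smooth away from $\mathfrak D$, and the integrand has the expected limit. So the reduction argued in [8] from the integrand really does need an additional hypothesis.

**The quintic.** Take charges $(1^5,-5)$ with R-charges $a$ and $2-5a$, where $0<a<2/5$, and $\rho=\frac12\sum(1-\Delta_i)Q_i$. Then $R(n)=10a|n|$. The full torus has $\delta(Y)=3$, and each nontrivial fifth root of unity has $\delta(Y)=5(1-a)>3$. Thus $\delta'=2$. By Theorem 1(b), the error is $O(\hbar^{1-\epsilon})$ at every level $k$ and uniformly in $t$, including at the conifold point.

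### 4.3 Comments on Non-Abelian Gauge Theories

Consider $U(N_c)$ with $N_+$ fundamentals and $N_-$ anti-fundamentals of R-charge $\Delta$. Take $k=\kappa\mathbb 1$ and $\rho=\frac12\sum(1-\Delta_i)Q_i$, and put $A=(N_++N_-)(1-\Delta)$. Condition (2.2) holds if $A>2(N_c-1)$.

The strata are the coordinate subtori. One of dimension $d$ has $2N_cd-d^2-d$ heavy roots, so

$$\delta(Y)=d\,(A-2N_c+d).$$

Hence $\delta>0$ exactly when $A>2N_c-1$, and then $\delta=A-2N_c+1$.

Each $P_Y$ is a product of copies of $(-1)^{N_-}x^{\kappa+N_-}(1-x)^{N_+-N_-}$. If $N_+\ne N_-$, then $c_1$ is nonzero on every $V\neq0$, and each component of $e^{-\tau}$ tends to $0$ or $\infty$. Every $t$ is therefore regular. If $N_+=N_-$, then $t$ is regular whenever no component of $e^{-t}$ equals $(-1)^{N_-}$.

For small $\Delta$ and any $\kappa$, Theorem 1 thus proves convergence to the Landau-Ginzburg expression (3.4) in two cases of interest. One is the Grassmannian ${\rm Gr}(N_c,N_+)$ with $N_+\ge2N_c$. The other is the non-Abelian example of [8], with $N_+=N_-\ge N_c$.

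For a general non-Abelian group, all physical values of $t$ may be irregular. In that case we have only Theorem 1(b). We have also not proved that the gap is necessary for non-Abelian groups, and we have bounded the contributions of the other sectors without evaluating them.

## A Estimates for the Chiral Determinant

Let $\mathcal L(y)=\log(q^y;q)_\infty=\sum_{r\ge0}h(y+r)$, where $h(y)=\log(1-q^y)$. Then

$$h''(y)=-\frac{\hbar^2}{4\sinh^2(\hbar y/2)}=O(|y|_\hbar^{-2}).$$

Work in the region ${\rm Re}\,y\ge-\frac12|y|_\hbar$, with $|y|_\hbar$ bounded below. There $|y+r|_\hbar\ge\frac12(|y|_\hbar+r)$ for $r\ge0$. Summing $h''$, and comparing $\sum h'(y+r)$ with the corresponding integral, gives

$$\mathcal L'(y)=-\log(1-q^y)+O(|y|_\hbar^{-1}),\qquad\mathcal L''(y)=O(|y|_\hbar^{-1}).\tag{A.1}$$

For $w=n/2+i\sigma$, cancelling factors in the infinite products and using the reflection formula for $\Gamma$ gives

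$$f_\Delta(-\bar w)=\big(-q^{(1-\Delta)/2}e^{i\hbar\sigma}\big)^nf_\Delta(w),\qquad\gamma_\Delta(-\bar w)=(-1)^n\gamma_\Delta(w).\tag{A.2}$$

*Proof of Lemma 1(i).* For $n\ge0$,

$$\log|f_\Delta(w)|={\rm Re}\int_{\Delta/2}^{1-\Delta/2}\mathcal L'(w+a)\,da.$$

On this range $|1-q^{w+a}|\asymp\hbar+|1-q^w|\asymp\hbar\,\ell(w)$, so (A.1) gives the claim. The case $n<0$ follows from (A.2).

*Proof of Lemma 1(ii).* Put $B(y)=\mathcal L(y)+\log\Gamma(y)+y\log\hbar$. Then

$$B''(y)=-\hbar^2\sum_{r\ge0}E(\hbar(y+r)),\qquad E(z)=\frac1{4\sinh^2(z/2)}-\frac1{z^2}.$$

For ${\rm Re}\,z\ge0$ and $|{\rm Im}\,z|\le2$ we have $E(z)=O(\min(1,|z|^{-2}))$. Thus $B''=O(\hbar)$ for ${\rm Re}\,y>0$ and $|{\rm Im}\,y|\le2/\hbar$. Also $B(2)-B(1)=\log(\hbar/(1-q))=O(\hbar)$. It follows that

$$B(y)=B(1)+O(\hbar(1+|y|^2)).$$

Substituting $y=1-\Delta/2+\bar w$ and $y=\Delta/2+w$ proves the claim for $n\ge0$. For $n<0$ use (A.2).

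*Proof of Lemma 1(iii).* If ${\rm Re}\,w_0\ge0$, take

$$\varphi_+(w)=\mathcal L(1-\Delta/2+\bar w)-\mathcal L(\Delta/2+w).$$

For large $\ell$, (A.1) applies throughout the disc $|w-w_0|\le\ell/4$. It gives the first and second derivatives, and Cauchy's estimates give the higher ones.

If ${\rm Re}\,w_0<0$, (A.2) allows us to take

$$\varphi(w)=2i\,{\rm Im}\big(-i\pi w-\tfrac\hbar2w^2\big)+\hbar(1-\Delta)\,{\rm Re}\,w+\varphi_+(-\bar w).$$

Then $\lambda=-i\pi-\hbar w_0+\log(1-q^{-w_0})$, and $e^\lambda=1-q^{w_0}$ as required. The additional error terms are $O(\hbar)=O(1/\ell)$. $\square$

## B Equality of the Mirror Indices

Put $\zeta=q^{\Delta/2}e^{-i\hbar\sigma}$. By (A.2), $f_\Delta(n/2+i\sigma)$ is holomorphic in $0<|\zeta|<1$. Write its Laurent series as $\sum_{e\in\mathbb Z}J(n,e)\zeta^e$. Euler's two expansions of the Pochhammer symbol give

$$J(n,e)=q^{ne/2}\sum_{a\ge0}\frac{(-1)^aq^{a(a+1)/2+na}}{(q;q)_a(q;q)_{a+e}}.$$

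Now insert $1/(q;q)_{a+e}=(q^{a+e+1};q)_\infty/(q;q)_\infty$ and expand once more:

$$J(n,e)=\frac{q^{ne/2}}{(q;q)_\infty}\sum_{a,b\ge0}\frac{(-1)^{a+b}q^{(a+b)(a+b+1)/2+na+eb}}{(q;q)_a(q;q)_b}.$$

So $J(n,e)=J(e,n)$, which is the known duality of the tetrahedron index [15]. Comparing Fourier coefficients gives

$$\phi_{\Delta,\Delta'}(w)=\hbar\int dw'\;e^{-2i\hbar\,{\rm Im}(ww')}\;\overline{\phi_{\Delta',\Delta}(w')}.\tag{B.1}$$

By Lemma 1(i), both functions decay exponentially in the flux when $\Delta,\Delta'>0$ and $\Delta+\Delta'<1$.

Insert (B.1) for each chiral multiplet in $I^{\rm A}$. Fourier inversion in $\Sigma$ imposes $\hbar\sum_iQ_iw_i'=\tau$. The sequence

$$0\to\mathbb Z^{N-s}\xrightarrow{\ \hat Q\ }\mathbb Z^N\xrightarrow{\ Q^T\ }\mathbb Z^s\to0$$

is exact and splits. The solutions are therefore $w_i'=\hat Q_i\cdot\hat\Sigma+\hat m_i$, with unit Jacobian, and the remaining integral is $I^{\rm B}$.
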